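\documentclass[11pt,a4paper,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\fb}{\,\mathrm{fb}}

\begin{document}
\title{Reaching minimal composite dynamics via topological interactions at the 100 TeV collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological sector of the $\SU(4)/\Sp(4)$ composite Higgs model counts the number $d(R)$ of new colors. We compute analytically the production of the singlet $\eta$ with a $W$, $Z$ or Higgs boson at a 100 TeV proton collider. The rate comes from a dimension-7 operator and scales with the vacuum angle as $\sin^6\theta$, whereas the existing projection assumes $\sin^2\theta$. We propose an inclusive search for a boosted $\eta\to\ell^+\ell^-\gamma$ resonance and derive its leading-order background. With the luminosity and pointlike vertices used in earlier work, we estimate a reach of $d(R)\geq5.6\,(1.7)$ for $\sin\theta=0.2\,(0.3)$. The earlier reach was quoted as $7\,(5)$, and becomes $10\,(3.1)$ with the correct scaling. Both analyses probe energies above the first vector resonance. When we replace the pointlike vertex by a resonance scaled from QCD, 30 ab$^{-1}$ test the minimal theory, $d(R)=2$, at $\sin\theta=0.25$.
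\end{abstract}
\maketitle

\section{Introduction}

The electroweak (EW) scale is naturally small if the Higgs is a pseudo Nambu-Goldstone boson (pNGB) of a new strong force \cite{KG}. The simplest gauge theories of fermions that realize this idea break $\SU(4)$ to $\Sp(4)$ \cite{Gripaios:2009pe,Galloway,CS}. They predict a fifth pNGB, the singlet $\eta$, and an analogue of the QCD $\eta'$. Both couple to the EW bosons through the Wess-Zumino-Witten (WZW) action \cite{WZW}, whose coefficient is the dimension $d(R)$ of the technifermion representation. Measuring these couplings would count the new colors.

The gauged action was constructed in \cite{Duan,Gripaios:2009pe}, and its geometry is discussed in \cite{GNY,DG,BK}. Its three-point vertices give small rates \cite{Arbey}, while the pair production of $\eta$ \cite{pair} does not depend on $d(R)$. Molinaro, Sannino, Thomsen and Vignaroli \cite{MSTV} observed that at a 100 TeV proton collider (FCC-pp) the four-point vertices strongly enhance the vector-boson fusion (VBF) of an $\eta$ with a $W$, $Z$ or Higgs. They simulated the $\eta W$ channel at $d(R)=10$ and $\sin\theta=0.25$, where $\theta$ is the vacuum alignment angle, and rescaled the signal by $d(R)^2\sin^2\theta\cos^2\theta$. For $m_\eta=1$ TeV and 3 ab$^{-1}$ they found sensitivity to $d(R)\geq7\,(5)$ at $\sin\theta=0.2\,(0.3)$. This is still the reference projection \cite{Vig26}. A recent detector-level study of axion-like particles at 100 TeV \cite{Ding} uses the $Z\gamma$ decay, but includes only dimension-5 operators.

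In this work we identify the operator behind the enhancement and obtain its cross sections in closed form. They reproduce the simulation of \cite{MSTV} at its benchmark, but scale as $\sin^6\theta$. They also show that the selection of \cite{MSTV} can be improved by accepting every recoiling boson and reconstructing only the decay $\eta\to\ell^+\ell^-\gamma$. At equal luminosity this lowers the smallest testable $d(R)$ by a factor of 1.8 and brings the minimal $\SU(2)$ theory within reach. All our calculations are analytic and at leading order. The reach is an estimate, which also depends on simple parton distributions and an assumed detection efficiency.

Sections \ref{sec:model} and \ref{sec:N} define the model and its resonance scale. Section \ref{sec:wzw} gives the topological interactions and section \ref{sec:prod} the production rates. We derive the FCC-pp reach in section \ref{sec:reach} and conclude in section \ref{sec:sum}.

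\section{Underlying model}\label{sec:model}

Four Weyl fermions transform in a pseudo-real representation $R$ of the new gauge group, with EW charges $2_0\oplus1_{-1/2}\oplus1_{1/2}$. The smallest case is $d(R)=2$. The coset $\SU(4)/\Sp(4)$ is a five-sphere, which we describe by the unit vector
\begin{equation}
n=\big(y^i,\ \sqrt{1-\zeta}\,\cos\varphi,\ \sqrt{1-\zeta}\,\sin\varphi\big),\qquad \zeta=y^iy^i,\qquad i=1,\dots,4 .
\end{equation}
The kinetic term is $\frac12F^2(D_\mu n)^2$, where $F=v/\sin\theta$ and $v=246$ GeV. In the notation of \cite{MSTV}, $F=2\sqrt2f$. To first order in the fields, with $a=1,2,3$,
\begin{equation}\label{fields}
y^a=\frac{\pi^a}{F},\qquad y^4=\sin\theta+\cos\theta\,\frac hF,\qquad \varphi=\frac{\eta}{F\cos\theta}.
\end{equation}
The EW group acts on $y$ through $Dy=\dd y+\mathcal Ay$, with field strength $\cF=\dd\mathcal A+\mathcal A\wedge\mathcal A$ and
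\begin{equation}
\mathcal A^{ab}=\tfrac12\epsilon^{abc}V^c,\quad \mathcal A^{a4}=\tfrac12K^a,\qquad V^a=gW^a+g'B\,\delta^{a3},\quad K^a=gW^a-g'B\,\delta^{a3}.
\end{equation}
As in \cite{MSTV}, the $\eta$ has no direct coupling to fermions and does not mix with $h$ or $\eta'$. We use $g^2=0.42$ and $s_w^2=0.231$. The \emph{benchmark} is $d(R)=10$, $\sin\theta=0.25$, $m_\eta=1$ TeV.

\section{The large-$N$ limit}\label{sec:N}

Pointlike vertices are reliable only below the lightest vector resonance. We scale its mass from QCD with the large-$N$ rules \cite{tHooft}, using $m_\rho/f_\pi=8.4$, and take its width from the KSRF relation \cite{KSRF}:
\begin{equation}\label{rho}
m_\rho\simeq8.4\,F\sqrt{\frac3{d(R)}},\qquad \frac{\Gamma_\rho}{m_\rho}\simeq\frac{m_\rho^2}{96\pi F^2}=\frac{0.70}{d(R)} .
\end{equation}
For $d(R)=2$ this gives $m_\rho=10.3F$, compatible with the lattice value $13.1(2.2)F$ \cite{lattice}.\footnote{The estimate in \cite{MSTV} is half as large, because it identifies $f_\pi$ with $\sqrt2f$ rather than $F$.} The calculations below do not depend on eq.~\eqref{rho} until section \ref{sec:results}.

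\section{Topological sector of the theory}\label{sec:wzw}

Omitting wedge products, define
\begin{equation}
\begin{aligned}
\Omega_0&=\epsilon_{ijkl}Dy^iDy^jDy^kDy^l, &\qquad \Omega_1&=\epsilon_{ijkl}\cF^{ij}Dy^kDy^l,\\
\Omega_2&=\epsilon_{ijkl}\cF^{ij}\cF^{kl}, & E&=\epsilon_{ijkl}\cF^{ij}y^kDy^l .
\end{aligned}
\end{equation}
We show in Appendix \ref{app:wzw} that, to all orders in the pNGB fields, the WZW Lagrangian is the gauge-invariant four-form
\begin{equation}\label{exact}
\mathcal L=\frac{d(R)}{24\pi^2}\,\varphi\Big[\Omega_0+\tfrac32(1-\zeta)\,\Omega_1+\tfrac32\,\dd\zeta\,E+\tfrac38(1-\zeta)\,\Omega_2\Big].
\end{equation}
In the unitary gauge with $h=0$ we have $Dy^a=\frac12\sin\theta\,K^a$ and $Dy^4=0$. Then $\Omega_0=0$, $\Omega_1=\frac12\sin^2\theta\,\dd(K^1K^2K^3)$, and
\begin{equation}\label{unitary}
\mathcal L=\frac{d(R)\sin\theta\cos\theta}{32\pi^2v}\,\eta\,\Big[g^2\,\mathcal W^a\mathcal W^a-g'^2\,\mathcal B\mathcal B+\sin^2\theta\;\dd(K^1K^2K^3)\Big].
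\end{equation}
Here $\mathcal W^a$ and $\mathcal B$ are the field-strength two-forms. Expanding eq.~\eqref{unitary} reproduces the $\eta VV$ and $\eta VVV$ vertices of \cite{MSTV}, up to the orientation convention.

No scalar can be exchanged in $qq\to qq\,\eta W$ at tree level with massless quarks. A scalar line would join two vertices with at least two vector legs each, and only three such legs are available. The amplitude is therefore exactly
\begin{equation}\label{split}
\mathcal M=d(R)\sin\theta\cos\theta\,\big(\mathcal M_5+\sin^2\theta\,\mathcal M_7\big),
\end{equation}
with $\mathcal M_5$ and $\mathcal M_7$ independent of $\theta$ and $d(R)$. The rescaling used in \cite{MSTV} is correct only if $\mathcal M_5$ dominates.

At high energy we may replace longitudinal bosons by the $\pi^a$ \cite{CG}. The first two terms of eq.~\eqref{unitary} have dimension 5, and give $2\to2$ amplitudes of order $g^3d(R)\sqrt{\hat s}/(16\pi^2F)$. The last term descends from a dimension-7 operator. Inserting eq.~\eqref{fields} into eq.~\eqref{exact} gives
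\begin{equation}\label{L7}
\mathcal L_7=\kappa\,\eta\Big[\tfrac12\epsilon_{abc}\,\dd K^c\,\dd\pi^a\,\dd\pi^b+\frac1{\cos\theta}\,\dd V^a\,\dd\pi^a\,\dd h\Big],\qquad \kappa=\frac{d(R)\cos\theta}{8\pi^2F^3}.
\end{equation}
This is the analogue of the QCD $\gamma\pi\pi\pi$ vertex \cite{ALTZ}. Similar operators, with free coefficients, occur in the nonlinear effective theory of axion-like particles \cite{Brivio}.

For a transverse $W$ of momentum $q$ and polarization $e$, the amplitude for $W_T\,\pi(p_1)\to\eta\,\pi(p_2)$ is $g\kappa\,\epsilon^{\mu\nu\rho\sigma}q_\mu e_\nu p_{1\rho}p_{2\sigma}$. The only other diagram contains the $\eta VV$ vertex and is smaller by a factor of order $g^2F^2/p_T^2$. For either helicity,
\begin{equation}\label{sigmahat}
|\mathcal M|^2=\frac{g^2\kappa^2}{8}\,\hat s\hat t\hat u,\qquad \hat\sigma=\frac{g^2\kappa^2}{768\pi}\,\frac{(\hat s-m_\eta^2)^3}{\hat s}.
\end{equation}

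This amplitude is a pure $P$ wave. For $\hat s\gg m_\eta^2$ its partial-wave coefficient is $|a_1|=g\kappa\,\hat s^{3/2}/(192\pi)$. Counting helicities, a given final state $\eta\pi$ is reached from six initial states with a $W^a$ and two with a $B$. The unitarity condition $\sum|a_1|^2\leq1/4$ then requires
\begin{equation}\label{unit}
\sqrt{\hat s}\leq\bigg(\frac{96\pi}{\kappa\sqrt{6g^2+2g'^2}}\bigg)^{1/3}=\frac{6.0\TeV}{\sin\theta\,[d(R)\cos\theta]^{1/3}} .
\end{equation}
At the benchmark this is 11 TeV. The bound derived in \cite{MSTV} from the dimension-5 operators is 320 TeV.

\section{Production mechanisms for the $\eta$ and the $\eta'$}\label{sec:prod}

A quark emits a $W$ with momentum fraction $z$ according to \cite{EWA}
\begin{equation}\label{ewa}
f_T(z)=\frac{g^2}{32\pi^2}\,\frac{1+(1-z)^2}{z}\,L,\qquad f_L(z)=\frac{g^2}{16\pi^2}\,\frac{1-z}{z}.
\end{equation}
For the vertex \eqref{L7} the logarithm $L$ can be found together with its constant term. The current $\epsilon^{\mu\nu\rho\sigma}q_\nu p_{1\rho}p_{2\sigma}$ is orthogonal to $q$ and $p_1$, so it remains transverse at virtuality $Q^2=-q^2$. At fixed $\hat s=2q\cdot p_1$ and for $m_\eta\to0$, its square is proportional to $\hat s-Q^2$. Hence
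\begin{equation}
L=\int_0^{\hat s}\frac{Q^2\,\dd Q^2}{(Q^2+m_V^2)^2}\Big(1-\frac{Q^2}{\hat s}\Big)\simeq\ln\frac{\hat s}{m_V^2}-2,\qquad m_V\simeq85~\text{GeV}.
\end{equation}
Either proton can supply the transverse boson. The interference of the two assignments vanishes on integrating over the quark azimuths.

Since $\hat\sigma\propto\hat s^2$ for $\hat s\gg m_\eta^2$, the convolutions reduce to moments. We need $\int_0^1 z[1+(1-z)^2]\,\dd z=7/12$, $\int_0^1 z(1-z)\,\dd z=1/6$, and $\langle x^2\rangle=\int_0^1 x^2\Sigma(x)\,\dd x$, where $\Sigma$ is the sum of the quark and antiquark densities. For $\mathcal X=W,Z,h$ the result is
\begin{equation}\label{master}
\sigma(pp\to\eta\mathcal X jj)=\frac{7g^6s^2}{27\cdot2^{25}\pi^9v^6}\;d(R)^2\sin^6\theta\cos^2\theta\;\langle x^2\rangle^2\,\bar L\;w_{\mathcal X},
\end{equation}
where $\bar L$ is the average of $L$ over events. We have dropped the crossed process $\pi\pi\to\eta V_T$, which has no logarithm and adds about 5\%.

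The weights $w_{\mathcal X}$ follow from eq.~\eqref{L7}. Let $u\simeq0.7$ be the up-type share of $\langle x^2\rangle$, with a sea taken to be isospin symmetric. Relative to eq.~\eqref{ewa}, $W^+$ and $W^-$ emission have strengths $u$ and $1-u$. For neutral bosons the flavor-averaged strengths are
\begin{equation}
\begin{aligned}
\ell_0&=\frac2{c_w^2}\big\langle(T_3-e_qs_w^2)^2+e_q^2s_w^4\big\rangle=0.405,\\
n_\mp&=2\big\langle(T_3\mp t_w^2Y_L)^2+t_w^4Y_R^2\big\rangle=0.527,\ 0.607 ,
\end{aligned}
\end{equation}
with $t_w=s_w/c_w$. Here $\ell_0$ refers to $\pi^3$, while $n_-$ and $n_+$ refer to transverse $K^3$ and $V^3$. A $W$ is produced from $W_T^\pm\pi^3$ or $K^3\pi^\pm$, a $Z$ from $W_T^\pm\pi^\mp$, and a Higgs from $W_T^\pm\pi^\mp$ or $V^3\pi^3$. Therefore
\begin{equation}\label{weights}
w_W=\ell_0+n_-=0.93,\qquad w_Z=2u(1-u)=0.42,\qquad w_h=\frac{w_Z+n_+\ell_0}{\cos^2\theta}=\frac{0.67}{\cos^2\theta}.
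\end{equation}
At the benchmark the sum of the three rates is 2.2 times the $\eta W$ rate. This factor stays between 2.0 and 2.3 for $0.6<u<0.8$.

Two comparisons show that eq.~\eqref{master} describes the signal simulated in \cite{MSTV}. The first is the normalization. We take
\begin{equation}\label{pdf}
x\Sigma(x)=2.2\,(1-x)^4 ,
\end{equation}
which follows the leading-order Les Houches distributions at $\mu=100$ GeV \cite{LH} for $0.1\leq x\leq0.3$ and lies below them elsewhere. It gives $\langle x^2\rangle=0.073$ and $\bar L=7.8$ (Appendix \ref{app:spec}). Non-singlet evolution to $\mu=5$ TeV lowers $\langle x^2\rangle$ to about $0.053$. At the benchmark eq.~\eqref{master} reads $\sigma=77\fb\times\langle x^2\rangle^2\bar Lw_{\mathcal X}$, so between these two scales
\begin{equation}\label{ours}
\sigma(\eta Wjj)=1.6\text{--}3.0\fb .
\end{equation}
Table II of \cite{MSTV} gives 0.17 fb, including the decays and an acceptance above 80\%. The leptonic $W$ branching ratio is 0.22. The hadronic $\eta$ branching ratio is 0.51 if $Z\gamma$ is counted and 0.37 otherwise. The simulated production rate is thus 1.5--2.6 fb, and $\mathcal M_7$ alone accounts for it.

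The second comparison does not depend on this normalization. The $\eta$ and $\eta'$ have the same dimension-5 coupling to $W$ bosons, up to $\cos\theta$, so dominance of $\mathcal M_5$ would make their rates similar. The dimension-7 $\pi\pi$ vertex of the $\eta'$ is that of the $\eta$ with $K\to V$ and $\kappa\to\kappa/(3\cos\theta)$ (Appendix \ref{app:wzw}). Dominance of $\mathcal M_7$ therefore predicts
\begin{equation}
\frac{\sigma(\eta'Wjj)}{\sigma(\eta Wjj)}=\frac{\ell_0+n_+}{9\cos^2\theta\,(\ell_0+n_-)}=0.13 .
\end{equation}
The same table gives 0.13, 0.12 and 0.11 for masses of 0.5, 1 and 2 TeV, and the hadronic branching ratio of $\eta'\to t\bar t$, 0.45, is close to that of the $\eta$. We conclude that the benchmark simulation is sound, but that it must be rescaled by $\sin^6\theta$ for both pseudoscalars.

\section{FCC-pp reach on topological interactions}\label{sec:reach}

\subsection{The signal}

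We consider $pp\to\eta+\text{anything}$, followed by $\eta\to Z\gamma\to\ell^+\ell^-\gamma$ with $\ell=e,\mu$. The branching ratio is $0.194\times0.0673=0.0131$ (Appendix \ref{app:decay}). We place no requirement on the recoiling boson or on forward jets, so all three channels of eq.~\eqref{master} contribute with all their decays.

We normalize the signal to the lowest value compatible with the simulation of \cite{MSTV}, $\sigma(\eta Wjj)=1.5$ fb. This is conservative, since the longitudinal boson probes the proton at $\mu\sim m_W$, which favors the upper part of the range \eqref{ours}. The total benchmark rate is then $3.3$ fb.

By eq.~\eqref{sigmahat} the distribution in the scattering angle $\vartheta$ is proportional to $\sin^2\vartheta$. With $X=\ln(s/\hat s)$, the fraction of events with $p_T(\eta)>p$ is $A=\int I(X)\,\dd X$, where
\begin{equation}\label{acc}
I(X)=P(X)\,\frac{L}{\bar L}\Big(1-\frac{m_\eta^2}{\hat s}\Big)^3\,\frac{3\beta-\beta^3}2,\qquad \beta^2=1-\frac{4p^2\hat s}{(\hat s-m_\eta^2)^2}.
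\end{equation}
The spectrum $P(X)$ is derived in Appendix \ref{app:spec}. Equation \eqref{acc} treats the emitted bosons as collinear, which is accurate up to relative corrections of order $1/L$. For $m_\eta=1$ TeV and $p=4$ TeV we find $A=0.70$.

\subsection{The background}

The leading background is $Z\gamma+\text{jet}$. At these energies the $Z$ can be treated as massless and transverse. The matrix element then follows from that of $e^+e^-\to3\gamma$ \cite{Berends}. For quark momenta $p_q,p_q'$ and boson momenta $k_i$, summed over spins and colors,
\begin{equation}
\sum|\mathcal M|^2=16\,c_q\,e^2e_q^2g_s^2\;(p_q\!\cdot p_q')\,\frac{\sum_{i=1}^3a_ib_i(a_i^2+b_i^2)}{\prod_{i=1}^3a_ib_i},
\end{equation}
where $a_i=p_q\!\cdot k_i$, $b_i=p_q'\!\cdot k_i$, and $c_q=g_L^2+g_R^2$ is the sum of the squared $Z$ couplings.

For a $Z\gamma$ mass $m\ll p_T$, let the photon and the $Z$ carry fractions $z$ and $1-z$ of the pair momentum $k$. There is no pole in $m^2$, because the two bosons do not couple to each other. Dividing by the $\gamma+\text{jet}$ matrix element and including the phase space $\dd m^2\dd z/16\pi^2$ gives
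\begin{equation}\label{ratio}
\frac{\dd\sigma(Z\gamma j)}{\dd\sigma(\gamma j)}=\frac{c_q}{16\pi^2}\,\frac{p_q\!\cdot p_q'}{2(p_q\!\cdot k)(p_q'\!\cdot k)}\;2\Big[\frac1{z(1-z)}-1\Big]^2\dd z\,\dd m^2 .
\end{equation}
The $z$-dependent factor, including the 2, integrates to $H=37.2$ over $0.1<z<0.9$. Set $\xi=-\hat u/\hat s$, so that $p_T^2=\hat s\,\xi(1-\xi)$. For a mass window $\Delta m^2$, the standard prompt-photon cross sections then give
\begin{equation}
\frac{\dd\hat\sigma}{\dd\xi}=\frac{\alpha\alpha_se_q^2c_qH\Delta m^2}{16\pi\hat s^2}\times
\begin{cases}\dfrac{(1+\xi^2)(1-\xi)}{3\xi^2}&(qg),\\[3mm] \dfrac{8\,[\xi^2+(1-\xi)^2]}{9\xi^2(1-\xi)^2}&(q\bar q).\end{cases}
\end{equation}

For the parton densities we use envelopes of the distributions of \cite{LH},
\begin{equation}
F_2\leq\tfrac13x^{-1/4}(1-x)^2,\qquad xg\leq0.3\,x^{-3/4}(1-x)^5,\qquad \bar q\leq0.15\,g .
\end{equation}
Evolution to TeV scales lowers the densities in the region that dominates the rate. At $\tau=\hat s/s$ the charge-weighted luminosity is $\mathscr L_{qg}=2\int\dd\ln x\,F_2(x)\,x'g(x')$, with $x'=\tau/x$. The Cauchy-Schwarz inequality gives
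\begin{equation}
\tau\mathscr L_{qg}\leq2\Big[\int_0^1 xF_2^2\,\dd x\int_0^1 x\,(xg)^2\,\dd x\Big]^{1/2}\leq0.040,\qquad \mathscr L_{q\bar q}\leq0.15\,\mathscr L_{qg}.
\end{equation}
Integrating with the measure $\dd\ln\hat s$ over $p_T>p$, and then over $\xi$, we obtain
\begin{equation}\label{bkg}
\sigma(Z\gamma j)\leq\frac{0.040\,s\,\alpha\alpha_sc_qH\Delta m^2}{48\pi p^6}\Big(\frac{31}{2520}+0.15\cdot\frac4{45}\Big).
\end{equation}

We have not computed higher orders, EW $VZ\gamma$ production, or jets misidentified as photons. We show below how the reach changes if they increase the background fivefold.

\subsection{The search strategy}

We select an $\ell^+\ell^-$ pair at the $Z$ mass and a photon, and require
\begin{equation}\label{cuts}
p_T(\ell\ell\gamma)>p,\qquad |m_{\ell\ell\gamma}/m_\eta-1|<0.05,\qquad |\cos\vartheta^*|<0.8 .
\end{equation}
Here $\vartheta^*$ is the photon helicity angle in the $\ell\ell\gamma$ frame. The last cut keeps 80\% of the isotropic signal, and corresponds to $0.1<z<0.9$. We also veto hard jets within $\Delta R=1$ of the $\ell\ell\gamma$ system. This suppresses dijet events in which a quark radiates both bosons, and has no effect on the leading-order signal.

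We assume an efficiency $\epsilon=0.75$ for reconstructing the three particles inside the mass window. This requires coverage up to pseudorapidity 4, and the ability to resolve leptons separated by $\Delta R\sim2m_Z/p_T(Z)$. We do not apply $\epsilon$ to the background. With $\alpha=1/128$, $\alpha_s=0.085$, a charge-weighted $c_q=0.085$ and the leptonic $Z$ branching ratio, eq.~\eqref{bkg} becomes
\begin{equation}\label{bkgnum}
\sigma_B\leq0.75\fb\,\Big(\frac{m_\eta}{1\TeV}\Big)^2\Big(\frac{1\TeV}p\Big)^6 .
\end{equation}

\subsection{Results}\label{sec:results}

We first adopt the conditions of \cite{MSTV}: pointlike vertices, $m_\eta=1$ TeV, 3 ab$^{-1}$, no systematic errors, and exclusion at $N_S/\sqrt{N_S+N_B}=2$. For $p=4$ TeV the benchmark yields are
\begin{equation}
N_S=3000\times3.3\times0.0131\times0.8\times0.75\times0.70=54,\qquad N_B\leq0.55 .
\end{equation}
Exclusion requires $N_S=2+2\sqrt{1+N_B}=4.5$. The selection of \cite{MSTV} has $N_S=87$ and $N_B=120$, and requires $N_S=24$. Rescaling with eqs.~\eqref{master} and \eqref{weights} gives Table \ref{tab:reach}.

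\begin{table}[t]
\centering
\begin{tabular}{l|cccc}
$\sin\theta$ & 0.20 & 0.25 & 0.30 & 0.35\\ \hline
$\eta W$ search \cite{MSTV}, rescaled by $\sin^2\theta\cos^2\theta$ & 6.5 & 5.3 & 4.4 & 3.9\\
$\eta W$ search, rescaled by $\sin^6\theta\cos^2\theta$ & 10 & 5.3 & 3.1 & 2.0\\
Inclusive $\ell\ell\gamma$ search & 5.6 & 2.9 & 1.7 & 1.1\\
Inclusive $\ell\ell\gamma$ search, background $\times5$ & 6.4 & 3.3 & 1.9 & 1.2
\end{tabular}
\caption{Smallest $d(R)$ excluded with 3 ab$^{-1}$ for $m_\eta=1$ TeV and pointlike vertices. Rounding up the first row gives the values quoted in \cite{MSTV}.}
\label{tab:reach}
\end{table}

The new search is sensitive to a production rate 3.3 times smaller, and tests $d(R)=2$ for $\sin\theta\gtrsim0.28$. It improves on the corrected reach by a factor of 1.8 in $d(R)$, and on the quoted reach at every entry of the table. Below $\sin\theta\simeq0.19$ the numbers quoted in \cite{MSTV,proc} are smaller than ours, but this is an artifact of the $\sin^2\theta$ rescaling. Our thresholds scale as $\epsilon^{-1/2}$. A $5\sigma$ Poisson excess needs eight events, or a $d(R)$ about 1.3 times the exclusion threshold.

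The search of \cite{Ding} can be compared through $g_{aWW}=g^2d(R)\cos\theta/(16\pi^2F)$. Its Table 1 lists $2.8\times10^5$ preselected $Z\gamma jj$ events for $g_{aWW}=1\TeV^{-1}$, 20 ab$^{-1}$ and a mass of 700 GeV, where the cross section is larger than at 1 TeV. At 3 ab$^{-1}$ this is $0.19\,d(R)^2$ events for $\sin\theta=0.2$ and $0.40\,d(R)^2$ for $\sin\theta=0.3$, over a background of $7\times10^6$. To match our reach at $\sin\theta=0.2$, a classifier would have to leave three background events while keeping all the signal. At $\sin\theta=0.3$ it could not test $d(R)=2$ even with no background.

All rows of Table \ref{tab:reach} share a limitation. The typical energy of a signal event is $\sqrt{\hat s}\simeq12$ TeV, and at the benchmark more than half of the events violate eq.~\eqref{unit}. Moreover, a 4 TeV cut on $p_T$, used here and in \cite{MSTV}, requires $\sqrt{\hat s}\gtrsim8$ TeV. For $d(R)=7$ and $\sin\theta=0.2$ this is above $m_\rho=6.8$ TeV.

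We therefore repeat the estimate with the energy growth cut off by the $\rho$. As in QCD \cite{Fujiwara}, near the pole we multiply the amplitude by $c_\rho m_\rho^2/(m_\rho^2-\hat s-im_\rho\Gamma_\rho)$. We fix the residue from QCD data,
\begin{equation}
c_\rho=\frac{2g_{\rho\pi\pi}g_{\rho\pi\gamma}}{m_\rho^2F_{3\pi}}=0.45 ,
\end{equation}
using $m_\rho=0.775$ GeV, $g_{\rho\pi\pi}=6.0$, $g_{\rho\pi\gamma}=0.22$ GeV$^{-1}$ and the anomaly $F_{3\pi}=9.8$ GeV$^{-3}$. We keep only the resonant events, in the narrow-width approximation. The acceptance is then replaced by
\begin{equation}\label{Arho}
A_\rho=\pi c_\rho^2\,\frac{m_\rho}{\Gamma_\rho}\,I(X_\rho)=0.91\,d(R)\,I(X_\rho),\qquad X_\rho=\ln\frac s{m_\rho^2}.
\end{equation}
Because eq.~\eqref{bkgnum} is known as a function of $p$, we can adapt the cut to the resonance, and we choose $p=0.4\,m_\rho$.

\begin{table}[t]
\centering
\begin{tabular}{c|cccc|ccc|c}
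$\sin\theta$ & \multicolumn{4}{c|}{0.20} & \multicolumn{3}{c|}{0.25} & 0.30\\
$d(R)$ & 2 & 4 & 6 & 8 & 2 & 4 & 6 & 2\\ \hline
$m_\rho$ [TeV] & 12.7 & 8.9 & 7.3 & 6.3 & 10.1 & 7.2 & 5.8 & 8.4\\
$A_\rho$ & 0.45 & 0.65 & 0.71 & 0.72 & 0.38 & 0.45 & 0.46 & 0.30\\
$N_S$ & 3.7 & 21 & 53 & 96 & 12 & 57 & 128 & 27\\
$N_B$ & 1.3 & 11 & 36 & 86 & 5.1 & 41 & 138 & 15\\
$N_S/\sqrt{N_S+N_B}$ & 1.7 & 3.8 & 5.6 & 7.1 & 2.9 & 5.7 & 7.8 & 4.2
\end{tabular}
\caption{Yields with 30 ab$^{-1}$ for $m_\eta=1$ TeV, keeping only events at the $\rho$ resonance.}
\label{tab:rho}
\end{table}

Table \ref{tab:rho} shows that 30 ab$^{-1}$ test $d(R)=2$ at $\sin\theta=0.25$ and $d(R)=4$ at $\sin\theta=0.2$. With 3 ab$^{-1}$ the corresponding values are 6 and 8. These numbers depend on the scaling from QCD, and the narrow-width approximation is crude for $d(R)=2$. Pure vector dominance, $c_\rho=1/3$, would lower $N_S$ by 45\%. The resonance is essential. The pointlike events below $m_\rho$ are fewer by a factor of about $3\,d(R)$, and would give no exclusion on their own.

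\section{Summary and outlook}\label{sec:sum}

We have shown that the associated production of the composite $\eta$ at the FCC-pp is governed by the dimension-7 operator \eqref{L7}. Its cross sections take the closed form \eqref{master}, agree with the published simulation, and scale as $d(R)^2\sin^6\theta$. The same operator lowers the unitarity limit of the topological sector by a factor of about 30 at the benchmark.

An inclusive search for a boosted $\ell^+\ell^-\gamma$ resonance has less than one leading-order background event in 3 ab$^{-1}$. Under the assumptions of earlier work it tests $d(R)\geq5.6\,(1.7)$ for $\sin\theta=0.2\,(0.3)$. With a QCD-like resonance in place of the pointlike vertex, 30 ab$^{-1}$ reach the minimal theory at $\sin\theta=0.25$.

We have not established a reach that is independent of the resonance spectrum, and the efficiency and reducible backgrounds call for a detector study. Tagging the recoiling boson or the forward jets should suppress the background further.

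\appendix

\section{Wess-Zumino-Witten action}\label{app:wzw}

The $\SO(6)$-covariant extension of the unit volume form of $S^5$ is Chern's form \cite{Chern},
\begin{equation}
\begin{split}
\omega_5=\frac{\epsilon_{ABCDEF}}{\pi^3}\,n^A\Big[&\tfrac1{120}Dn^BDn^CDn^DDn^EDn^F\\
&+\tfrac1{48}\cF^{BC}Dn^DDn^EDn^F+\tfrac1{64}\cF^{BC}\cF^{DE}Dn^F\Big].
\end{split}
\end{equation}
Its derivative is proportional to the Euler form, which vanishes for gauge fields in $\SO(4)$. The anomaly polynomial of a Weyl fermion in the $\mathbf4$ of $\SU(4)$ is half the Euler class of the $\mathbf6$. Anomaly matching thus gives the action $\pi d(R)\int\omega_5$.

To separate the indices 5 and 6 we use
\begin{equation}
\begin{gathered}
n^5\dd n^6-n^6\dd n^5=(1-\zeta)\,\dd\varphi,\qquad \dd n^5\dd n^6=-\tfrac12\dd\zeta\,\dd\varphi,\\
\dd\zeta\;\epsilon_{ijkl}\,y^iDy^jDy^kDy^l=\tfrac12\zeta\,\Omega_0 .
\end{gathered}
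\end{equation}
The three contractions in $\omega_5$, without their numerical prefactors, become $5\Omega_0\,\dd\varphi$, $3[(1-\zeta)\Omega_1+\dd\zeta\,E]\,\dd\varphi$ and $(1-\zeta)\Omega_2\,\dd\varphi$. Hence $\omega_5=\Omega\,\dd\varphi/(24\pi^3)$, where $\Omega$ is the bracket in eq.~\eqref{exact}. From $DDy=\cF y$ and $\epsilon_{ijkl}\cF^{ij}\cF^{km}=\frac14\delta_{lm}\Omega_2$ one finds
\begin{equation}
\dd\Omega_0=3\,\dd\zeta\,\Omega_1,\qquad \dd\Omega_1=\tfrac14\dd\zeta\,\Omega_2,\qquad \dd\Omega_2=0,\qquad \dd E=\Omega_1-\tfrac14\zeta\,\Omega_2 .
\end{equation}
These imply $\dd\Omega=0$. Stokes' theorem then gives eq.~\eqref{exact} in the patch around the vacuum where $\varphi$ is single valued.

For the $\eta'$ we start from the large-$N$ vertices of \cite{MSTV}. Up to an overall sign, their $\sin^3\theta$ terms are the unitary-gauge form of
\begin{equation}
\mathcal L'=\frac{d(R)}{24\pi^2F}\,\eta'\,\dd\big(\cF^{ij}y^iDy^j\big).
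\end{equation}
Indeed, $\cF^{ij}y^iDy^j=-\frac14\sin^2\theta\,[K^a\dd K^a-g^2W^1W^2(V^3+2K^3)]$ at $h=0$, and $V^3+2K^3=e\,[2A+(1+2c_w^2)Z/(c_ws_w)]$ is the combination of photon and $Z$ that appears there. In terms of Goldstone fields, $\mathcal L'$ contains $\kappa\,\eta'\,\epsilon_{abc}\,\dd V^c\dd\pi^a\dd\pi^b/(6\cos\theta)$, as used in section \ref{sec:prod}.

\section{Energy spectrum of the signal}\label{app:spec}

Let $P(X)$ be the normalized distribution of $X=\ln(s/\hat s)$, for $m_\eta=0$ and constant $L$. Its Laplace transform is the product of the moments of eqs.~\eqref{ewa} and \eqref{pdf}:
\begin{equation}
\int_0^\infty e^{-\nu X}P(X)\,\dd X\ \propto\ \frac{\nu^2+7\nu+14}{(\nu+2)^4(\nu+3)^4(\nu+4)^3(\nu+5)^2(\nu+6)^2}.
\end{equation}
The mean of $X$ is $4.317$ and its variance is $1.660$. Since $L=12.1-X$, we have $\bar L=7.8$. We use the gamma distribution with this mean and variance,
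\begin{equation}
P(X)\simeq0.307\,r^{10.22}\,e^{-11.22\,(r-1)},\qquad r=X/4.317 .
\end{equation}
The saddle-point inversion at $\nu=1,\,0,\,-0.5,\,-0.8$ gives $P=0.260,\,0.310,\,0.182,\,0.079$ at $X=3.14,\,4.32,\,5.37,\,6.35$. The gamma form agrees with these values within 3\%.

For $p=4$ TeV the integrand \eqref{acc} is $I=0.01$, 0.06, 0.16, 0.26, 0.32, 0.31, 0.23 at $X=1.5,2,\dots,4.5$, and vanishes at $X=5.02$. Its integral is $0.70$.

\section{Decay rates for the $\eta$}\label{app:decay}

For $m_\eta\gg m_Z$, eq.~\eqref{unitary} gives the known two-body rates \cite{Arbey,MSTV}. Their sum is $\Gamma_2=(3g^4+g'^4)\kappa^2F^4m_\eta^3/(256\pi)$, and
\begin{equation}
\Gamma_{WW}:\Gamma_{ZZ}:\Gamma_{Z\gamma}=\frac1{s_w^4}:\frac{(1-2s_w^2)^2}{2s_w^4c_w^4}:\frac1{s_w^2c_w^2}=0.647:0.158:0.194 .
\end{equation}
The operator \eqref{L7} adds decays into one transverse boson and two scalars. The squared amplitude for a $W^a$ is $g^2\kappa^2s_{12}s_{13}s_{23}/4$, and $\int s_{12}s_{13}s_{23}\,\dd s_{12}\dd s_{13}=m_\eta^{10}/120$. Summing the channels gives
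\begin{equation}
\frac{\Gamma_3}{\Gamma_2}=\frac{(3g^2+g'^2)(1+1/\cos^2\theta)}{3g^4+g'^4}\,\frac{m_\eta^4}{480\pi^2F^4}\simeq1.1\times10^{-3}\Big(\frac{m_\eta}F\Big)^4 .
\end{equation}
This is negligible for the 1 TeV $\eta$ considered in section \ref{sec:reach}.

\end{document}
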